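# The Hasegawa–Mima limit on arbitrary time intervals and up to the critical wave amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** Butori, Flandoli and Tahraoui derived the Hasegawa–Mima equation from a magnetized Euler–Boltzmann system as a weak limit, on a short time interval, for fixed data. Under their hypotheses we prove strong convergence on every bounded time interval, with optimal error estimates. Our main result is that, for smooth data with Lipschitz-bounded potential vorticity, the limit persists when the data have any size $o(1/\varepsilon)$. No spatial weight is imposed on the data, and the background gradient need not decay. The error is $O(\varepsilon(1+\|U_0\|))$. Both this rate and the threshold $1/\varepsilon$ are sharp.

## 1. Introduction

### 1.1 Setting

We work on $\mathbb R^2$, with $u^\perp=(u_2,-u_1)$, $\nabla^\perp=(\partial_2,-\partial_1)$ and $\omega=\partial_1u_2-\partial_2u_1$. The magnetized pressureless Euler–Boltzmann system of [4], written for the potential and the velocity $U=(\phi,u)$, is
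$$\partial_tU+u\cdot\nabla U+\frac1\varepsilon LU+(g\cdot u)e_0=0,\qquad LU=(\operatorname{div}u,\ \nabla\phi-u^\perp).\tag{1}$$
Here $e_0=(1,0,0)$, the background gradient $g=\nabla G(x)$ is given, and the ion density is $e^{\varepsilon(G+\phi)}$. Put
$$J=(1-\Delta)^{-1},\quad v[f]=-\nabla^\perp Jf,\quad \mathcal Bf=(Jf,v[f]),\quad \ell(U)=\phi-\omega,\quad P_0U=\mathcal B\ell(U).$$
The Hasegawa–Mima equation for $\bar q=(1-\Delta)\bar\phi$ is
$$\partial_t\bar q+v[\bar q]\cdot(\nabla\bar q+g)=0.\tag{2}$$

With $D_t=\partial_t+u\cdot\nabla$, system (1) gives $D_t\omega=-(\varepsilon^{-1}+\omega)\operatorname{div}u$. Hence, when $1+\varepsilon\omega>0$, the *potential vorticity*
$$q=\phi-\varepsilon^{-1}\log(1+\varepsilon\omega)\quad\text{satisfies}\quad D_t(q+G)=0.\tag{3}$$

### 1.2 Previous results

The main theorem of Butori, Flandoli and Tahraoui [4] concerns a fixed $U_0\in H^s$, $s>2$, and backgrounds $g_\varepsilon$ that are bounded in $L^\infty\cap\dot H^s$ and converge in $H^s_{\rm loc}$. It gives $U_\varepsilon\to\mathcal B\bar q$ weakly-$*$ in $L^\infty_tH^s$, and local strong convergence of $\ell(U_\varepsilon)$. It holds up to a time $T_*\lesssim1/\|U_0\|_{H^s}$ and gives no rate.

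For $g=0$, (1) is the rotating isothermal Euler system. For bounded ill-prepared data, the analogous limit in rotating fluids was studied on the torus by Embid–Majda [9] and Babin–Mahalov–Nicolaenko [1]. Cheng [6] obtained an $O(\varepsilon)$ rate for the slow component in bounded domains, and Nečasová–Tang [17] treated measure-valued solutions using dispersion. Charve [5] allows data growing like a power of $1/\varepsilon$ in a viscous Boussinesq system.

Two lifespan results bear on inviscid waves of size $a/\varepsilon$. They are stated in the fast time, in which the limit requires existence up to $T/\varepsilon$.

* Cheng and Xie [7] consider rotating shallow water with data of size $a$ in a Sobolev space with weight $\langle x\rangle^k$, $k\ge52$, and potential vorticity of size $\varepsilon$. They obtain the lifespan $c\,\varepsilon^{-1/(1+Ca)}$, and global existence for zero potential vorticity.
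* Hou and Yin [11] obtain the lifespan $e^{c/a^2}$ for two-dimensional quasilinear Klein–Gordon equations with unweighted Sobolev data of size $a$. Their global result needs a weight.

Neither identifies a limit, and neither lifespan reaches $1/\varepsilon$ when $a\to0$ slowly.

### 1.3 New results

In Theorem 1 we assume only
$$\|g\|_\infty\le K,\qquad\|gf\|_{H^s}\le K\|f\|_{H^s}\quad\text{for all }f.\tag{4}$$
By the Kato–Ponce product estimate, the backgrounds of [4] satisfy this uniformly in $\varepsilon$.

**Theorem 1 (bounded data, arbitrary times).** Let $s>2$ and $K,M,T>0$. There are $\varepsilon_0,C>0$, depending only on $s,K,M,T$, with the following property. Assume (4), $\|U_0\|_{H^s}\le M$ and $\varepsilon\le\varepsilon_0$. Let $\bar q$ solve (2) with $\bar q(0)=\ell(U_0)$. Then the solution of (1) exists on $[0,T]$, and on this interval
$$\|U\|_{L^\infty H^s}\le C,\qquad\|P_0U-\mathcal B\bar q\|_{L^\infty L^2}\le C\varepsilon,\qquad\|U-\mathcal B\bar q\|_{L^4L^4}\le C\varepsilon^{1/4}.$$

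Suppose moreover that $U_0$ is fixed, that the $g_\varepsilon$ satisfy (4) and converge locally uniformly to $g$, and that $\bar q$ solves (2) with the limit $g$. Then $P_0U_\varepsilon\to\mathcal B\bar q$ in $C([0,T];H^{s'})$ for all $s'<s$. Also $U_\varepsilon\to\mathcal B\bar q$ strongly in $L^p(0,T;W^{1,\infty})$ for all $p<\infty$, and weakly-$*$ in $L^\infty H^s$.

This extends the main theorem of [4] to every $T$, under the same hypotheses. The next theorem is our main result.

**Theorem 2 (data of size $o(1/\varepsilon)$).** Let $K,M,T>0$. There are $\delta,C>0$, depending only on $K,M,T$, with the following property. Let $g=\nabla G$ with $\|g\|_{W^{101,\infty}}\le K$, and assume
$$a:=\varepsilon\big(1+\|U_0\|_{H^{100}}\big)\le\delta,\qquad\|q_0\|_{W^{1,\infty}}\le M,$$
where $q_0$ is given by (3). Then (1) has a solution in $C([0,T];H^{100})$, and $\varepsilon\|U(t)\|_{H^{99}}\le Ca$.

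Let $\bar q$ solve (2) with $\bar q(0)=q_0$, and let $X,\bar X$ be the flows of $u$ and $v[\bar q]$. Then for $0\le t\le T$,
$$\|q(t)-\bar q(t)\|_\infty+\|X(t)-\bar X(t)\|_\infty+\Big\|\int_0^t(U-\mathcal B\bar q)\,dt'\Big\|_\infty\le Ca.\tag{5}$$

In particular $U-\mathcal B\bar q\to0$ in distributions whenever $a\to0$, however slowly. For example, one may add to the velocity of a fixed $H^{100}$ datum any gradient field of $H^{100}$ norm $o(1/\varepsilon)$. The index 100 is not optimized.

**Theorem 3 (sharpness).** Let $g=0$. Fix $q_0,\chi\in C_c^\infty$ with $q_0=x_1$ and $\chi=x_2$ on $\{|x|\le3\}$. Take
$$U_0=\big(q_0,\ N\nabla(1-\Delta)\chi\big),$$
so that $q(0)=\ell(U_0)=q_0$. Let $\bar q$ solve (2) with datum $q_0$. There are $N_0,\delta_0>0$ and $0\le w\in C_c^\infty(0,1)$ with $\int w=1$ such that, if $N\ge N_0$ and $\varepsilon N\le\delta_0$,
$$\int w(t)\,(\ell(U)-\bar q)(t,x)\,dt\le\int w(t)\,(q-\bar q)(t,x)\,dt\le-\frac{\varepsilon N}2\qquad\text{for }|x|\le1.$$

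So the rate $a$ in Theorem 2 is optimal. Taking $N=N_0$ shows that the rate $\varepsilon$ in Theorem 1 is optimal. Taking $N=\delta'/\varepsilon$, with any fixed $0<\delta'\le\delta_0$, shows that at size $1/\varepsilon$ the convergence $U\to\mathcal B\bar q$ can fail even in distributions.

The rate $\varepsilon^{1/4}$ is optimal whenever $U_0\ne P_0U_0$. Indeed $\|\partial_tU\|_4\le C/\varepsilon$, so the initial discrepancy persists for a time $c\varepsilon$.

**Corollary 4.** Consider (1) with $\varepsilon=1$ and $g=0$. For every $T$ there are $\delta_T,C_T>0$ with the following property. Suppose $\|U_0\|_{H^{100}}\le\delta_T$, and put $\varepsilon_*=\|\phi_0-\log(1+\omega_0)\|_{W^{1,\infty}}$. Then the solution exists up to time $T/\varepsilon_*$, with $\|U(t)\|_{H^{99}}\le C_T\|U_0\|_{H^{100}}$. It is global if $\varepsilon_*=0$.

For the isothermal pressure law, this removes both the weights and the loss in the exponent that appear in [7].

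### 1.4 Method

Theorem 1 combines known tools: dispersion, as in [8], and time averaging, as in [6].

Theorem 2 starts from Shatah's normal form [18] and a cubic modified energy in the spirit of [12]. The usual estimate then requires $\int\|U\|_{W^{k,\infty}}^2dt$ in the fast variables. This is the forbidden endpoint Strichartz norm in two dimensions, and it costs a factor $\log(1/\varepsilon)$. We avoid this loss in two ways.

* For the energy at frequency $\Lambda$ we use the Strichartz exponent $r\sim\log\Lambda$, adapting Yudovich's device [19]. This trades growth in time for a small loss of derivatives, like the loss in [2].
* For the potential vorticity we integrate along particle paths. Each path stays in a ball of fixed radius, where local smoothing holds without a logarithm.

## 2. Preliminaries

Dyadic numbers range over $\{1,2,4,\dots\}$. We write $f_\lambda=\Delta_\lambda f$ for the usual inhomogeneous Littlewood–Paley pieces. Their spectrum lies in $\{\lambda/2\le|\xi|\le2\lambda\}$, or in $\{|\xi|\le2\}$ if $\lambda=1$. A *fattened cutoff* equals 1 on that set and is supported in $\{\lambda/4\le|\xi|\le4\lambda\}$, or in $\{|\xi|\le4\}$.

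### 2.1 The linear operator

The operator $L$ is skew-adjoint. Direct computation gives
$$L\mathcal B=0,\qquad\ell(\mathcal Bf)=f,\qquad P_0=1+JL^2,\qquad\|\mathcal Bf\|_{H^k}=\|f\|_{H^{k-1}}.$$
Thus $P_0$ and $P_{\pm1}=\frac12(-JL^2\mp i\langle D\rangle^{-1}L)$ are orthogonal projections with sum 1. Their symbols are smooth and of order zero, and $LP_\sigma=i\sigma\langle D\rangle P_\sigma$.

If $\partial_tU+\varepsilon^{-1}LU=-F$, then $U=P_0U-JL(LU)$ becomes
$$U=P_0U+\varepsilon\,\partial_tJLU+\varepsilon JLF.\tag{6}$$
We write $\zeta=J(\nabla\phi-u^\perp)$ for the velocity part of $JLU$.

Since $\langle\cdot\rangle$ is 1-Lipschitz, $\langle\eta\rangle+\langle\xi\rangle-\langle\xi+\eta\rangle\ge\langle\eta\rangle-|\eta|\ge1/(2\langle\eta\rangle)$. Consequently, for all choices of signs,
$$|\langle\xi_1\rangle\pm\langle\xi_2\rangle\pm\langle\xi_3\rangle|\ge\frac1{2\min_j\langle\xi_j\rangle}\qquad\text{if }\xi_1+\xi_2+\xi_3=0.\tag{7}$$

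The operator $\mathcal B$ has an integrable kernel. Summing $\|\Delta_\lambda\nabla\mathcal Bf\|_\infty\lesssim\min(\|f\|_\infty,\lambda^{-\gamma}\|f\|_{C^{0,\gamma}})$ over $\lambda$ gives
$$\|\nabla\mathcal Bf\|_\infty\le C_\gamma(1+\|f\|_\infty)\log(e+\|f\|_{C^{0,\gamma}}),\qquad0<\gamma\le1.\tag{8}$$

Call $(p,r)$ *admissible* if $4\le r<\infty$ and $\frac1p+\frac1r=\frac12$.

**Lemma 5.** For admissible $(p,r)$, with absolute constants,
$$\|e^{it\langle D\rangle}f\|_{L^p_tL^r_x}\lesssim\sqrt r\,\|f\|_{H^2},\qquad\|e^{it\langle D\rangle}f\|_{L^4_tL^4_x}+\|e^{it\langle D\rangle}f\|_{L^\infty_xL^2_t}\lesssim\|f\|_{H^1}.$$

*Proof.* We use the standard dispersive estimate $\|e^{it\langle D\rangle}f_\lambda\|_\infty\lesssim\lambda^2|t|^{-1}\|f\|_1$; see [10]. By interpolation, the $L^{r'}\to L^r$ norm is $\lesssim(\lambda^2/|t|)^{2/p}$. By Lieb's theorem [16], convolution with $|t|^{-2/p}$ maps $L^{p'}(\mathbb R)$ to $L^p(\mathbb R)$ with norm
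$$\pi^{2/p-1/2}\,\Gamma(1/r)/\Gamma(1-1/p)\lesssim r.$$
The $TT^*$ argument gives $\|e^{it\langle D\rangle}f_\lambda\|_{L^pL^r}\lesssim\sqrt r\,\lambda^{2/p}\|f_\lambda\|_2$. Summing over $\lambda$ proves both Strichartz estimates.

The smoothing estimate follows from Plancherel's theorem in time, as in [15]. Use polar coordinates $\xi=\rho\vartheta$ and $\tau=\langle\rho\rangle$, so that $\rho\,d\rho=\tau\,d\tau$. For each $x$,
$$\int|e^{it\langle D\rangle}f(x)|^2dt=c\int_1^\infty\Big|\int_{S^1}e^{i\rho x\cdot\vartheta}\hat f(\rho\vartheta)\,d\vartheta\Big|^2\tau^2d\tau\lesssim\|f\|_{H^{1/2}}^2.\qquad\square$$

By Minkowski's inequality, the same bounds hold for Duhamel integrals with forcing in $L^1_tH^2$ and $L^1_tH^1$ respectively.

### 2.2 Local theory and the limit equation

We use the classical local theory [13, 14, 3]. Under (4), the term $(g\cdot u)e_0$ is a bounded linear perturbation on $L^2$ and $H^s$. For $s>2$, system (1) has a unique maximal solution in $CH^s\cap C^1H^{s-1}$, which continues as long as its $H^s$ norm is bounded. Skew-adjointness of $L$ and the Kato–Ponce commutator estimate give
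$$\|U(t)\|_{H^s}\le\|U_0\|_{H^s}\exp\Big(C_s\int_0^t(K+\|\nabla U\|_\infty)\,dt'\Big).\tag{9}$$

**Lemma 6.** Assume (4) and $\bar q(0)\in H^{s-1}$, $s>2$. Then (2) has a unique global solution in $CH^{s-1}$, bounded on $[0,T]$ in terms of $s,K,T$ and $\|\bar q(0)\|_{H^{s-1}}$.

Suppose $f\in CH^{s-2}\cap C^1H^{-1}$ solves $\partial_tf+\operatorname{div}(fv[f])+g\cdot v[f]=\Xi$ on $[0,t_*]\subset[0,T]$. Then, with $C$ depending on the same quantities,
$$\|f-\bar q\|_{L^\infty H^{-1}}\le C\big(\|f(0)-\bar q(0)\|_{H^{-1}}+\|\Xi\|_{L^1H^{-1}}\big).\tag{10}$$

*Proof.* Write $\bar v=v[\bar q]$ and $Z=\mathcal B\bar q$. Equation (2) is equivalent to
$$\partial_tZ+P_0\big(\bar v\cdot\nabla Z+(g\cdot\bar v)e_0\big)=0,\qquad P_0Z=Z.$$
The local theory of the incompressible Euler equation applies, with $P_0$ in place of the Leray projection, and $Z$ satisfies (9). Integrating (2) along characteristics gives $\|\bar q(t)\|_\infty\le e^{CKt}\|\bar q(0)\|_\infty$. Since $H^{s-1}\subset C^{0,\gamma}$ for some $\gamma>0$, estimates (8), (9) and Gronwall's lemma bound $\log(e+\|Z\|_{H^s})$ on $[0,T]$.

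For (10), set $d=f-\bar q$ and $\psi=Jd$. Then
$$\partial_td+\operatorname{div}(d\bar v+fv[d])+g\cdot v[d]=\Xi.$$
Test with $\psi$. The term containing $f$ vanishes because $v[d]\cdot\nabla\psi=0$. Also $\int d\,\bar v\cdot\nabla\psi=\int\partial_i\bar v_j\,\partial_i\psi\,\partial_j\psi$. Hence
$$\tfrac12\tfrac d{dt}\|d\|_{H^{-1}}^2\le(\|\nabla\bar v\|_\infty+K)\|d\|_{H^{-1}}^2+\|\Xi\|_{H^{-1}}\|d\|_{H^{-1}},$$
and Gronwall's lemma applies. $\square$

## 3. Proof of Theorem 1

Let
$$R=2M\exp\Big(C_s\Big(KT+1+\int_0^T\|\nabla\mathcal B\bar q\|_\infty\,dt\Big)\Big).$$
Suppose $\|U\|_{H^s}\le R$ on $[0,t_*]\subset[0,T]$. Constants in this section depend on $s,K,M,T$. We write $O_Y(\varepsilon)$ for a term bounded by $C\varepsilon$ in $Y$, uniformly in time.

**The waves.** The forcing $F=u\cdot\nabla U+(g\cdot u)e_0$ is bounded in $H^{s-1}\subset H^1$. Lemma 5, after rescaling time, gives
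$$\|U-P_0U\|_{L^4L^4}\le C\varepsilon^{1/4}.\tag{11}$$

**The slow part.** Let $n=(e^{\varepsilon\phi}-1)/\varepsilon$ and $f=n-\omega$, so that $f=\ell(U)+O_{H^s}(\varepsilon)$. From (1),
$$\partial_tf+\operatorname{div}(fu)+(1+\varepsilon n)\,g\cdot u=0.$$
Thus $f$ is bounded in $H^{s-1}$ and $\partial_tf$ is bounded in $L^2$. Also $\zeta$ is bounded in $H^{s+1}$. Define
$$\tilde f=f+\varepsilon\operatorname{div}(f\zeta)+\varepsilon g\cdot\zeta=\ell(U)+O_{H^{s-2}}(\varepsilon),\qquad\tilde u=u-\varepsilon\partial_t\zeta.$$
Then
$$\partial_t\tilde f+\operatorname{div}(f\tilde u)+g\cdot\tilde u=\varepsilon\operatorname{div}(\zeta\,\partial_tf)-\varepsilon n\,g\cdot u=O_{H^{-1}}(\varepsilon).$$

By (6), $\tilde u=v[\ell(U)]+O_{H^s}(\varepsilon)=v[\tilde f]+O_{H^{s-1}}(\varepsilon)$. Since $H^{s-1}\subset L^\infty$, it follows that $f\tilde u-\tilde fv[\tilde f]=O_{L^2}(\varepsilon)$. So (10) applies to $\tilde f$ with $\Xi=O_{H^{-1}}(\varepsilon)$, and
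$$\|P_0U-\mathcal B\bar q\|_2=\|\ell(U)-\bar q\|_{H^{-1}}\le C\varepsilon.$$
Interpolating with the $H^1$ bound and adding (11) gives $\|U-\mathcal B\bar q\|_{L^4L^4}\le C\varepsilon^{1/4}$.

**Closing the bound.** For some $\gamma=\gamma(s)>0$ we have $\|\cdot\|_{W^{1,\infty}}\le C\|\cdot\|_4^\gamma\|\cdot\|_{H^s}^{1-\gamma}$. Hence $\|U-\mathcal B\bar q\|_{L^1W^{1,\infty}}\le C\varepsilon^{\gamma/4}\le1$ for small $\varepsilon$. Now (9) gives $\|U\|_{H^s}\le R/2$ on $[0,t_*]$. By continuity, the solution and all these bounds extend to $[0,T]$.

**Varying backgrounds.** The limit $g$ satisfies (4) by weak lower semicontinuity. Its solution $\bar q$ solves the equation with background $g_\varepsilon$ up to the error $\Xi=(g_\varepsilon-g)\cdot v[\bar q]$. This tends to zero in $L^1L^2$ by dominated convergence. The stated convergences follow from (10), the estimates just proved, and interpolation with the uniform $H^s$ bounds. $\square$

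## 4. Two normal forms

From now on we use the fast variables: we replace $U(t)$ by $\varepsilon U(\varepsilon t)$ and $q(t)$ by $q(\varepsilon t)$, keeping the same letters. Then
$$\partial_tU+LU=-F,\qquad F=u\cdot\nabla U+\varepsilon(g\cdot u)e_0,\qquad\|U(0)\|_{H^{100}}\le a,$$
and the time interval is $[0,T/\varepsilon]$. We have $\varepsilon q=\phi-\log(1+\omega)$, and still $D_t(q+G)=0$. With $h(\omega)=\omega-\log(1+\omega)=O(\omega^2)$,
$$P_0U=\varepsilon\mathcal Bq-\mathcal Bh(\omega).\tag{12}$$

In this section $U\in CH^{100}$ is a solution with $\|U\|_{H^{99}}\le c_0$, a small absolute constant, and $\|g\|_{W^{101,\infty}}\le K$. All implicit constants are absolute. Every multilinear estimate comes from an integrable kernel and Hölder's inequality, so the constants are **uniform in the Lebesgue exponents**.

### 4.1 The waves

**Lemma 7.** There are bilinear operators $\mathcal N_\sigma$, $\sigma=\pm1$, satisfying
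$$\|\mathcal N_\sigma(f_1,f_2)\|_{W^{j,r_0}}\lesssim\|f_1\|_{W^{j+12,r_1}}\|f_2\|_{W^{j+12,r_2}},\qquad\tfrac1{r_0}=\tfrac1{r_1}+\tfrac1{r_2}\le1,\quad j\le18,\tag{13}$$
such that $V_\sigma=P_\sigma U+\mathcal N_\sigma(U,U)$ obeys
$$\|(\partial_t+i\sigma\langle D\rangle)V_\sigma\|_{H^{18}}\lesssim\varepsilon(K+\|q\|_\infty)\|U\|_{H^{30}}+\|U\|_{W^{31,6}}^3.$$

*Proof.* Expand both factors in $P_\sigma(u\cdot\nabla U)$ using $U=\sum P_{\sigma_j}U_{\lambda_j}$, with $\sigma_j\in\{0,\pm1\}$. Each piece is a bilinear multiplier applied to $(U_{\lambda_1},U_{\lambda_2})$. We include the projections and fattened cutoffs in its symbol $\mathfrak b(\xi_1,\xi_2)$. With $\nu=\max(\lambda_1,\lambda_2)$, the symbol and its derivatives are $O(\nu)$, and its support has measure $O(\nu^4)$. Set
$$\Phi=\sigma\langle\xi_1+\xi_2\rangle-\sigma_1\langle\xi_1\rangle-\sigma_2\langle\xi_2\rangle.$$

Call the piece *slow* if $\sigma_i=0$ and $\lambda_i\le2^{10}\lambda_j$ for some ordering $\{i,j\}=\{1,2\}$. A piece that is not slow is of one of two kinds.

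* Both $\sigma_1,\sigma_2$ are nonzero. Then $|\Phi|\gtrsim\nu^{-1}$ by (7).
* Some $\sigma_i=0$, and $\lambda_i>2^{10}\lambda_j$. Then $|\Phi|\gtrsim\nu$.

The derivatives of $\Phi$ are bounded, so derivatives of $\mathfrak b/\Phi$ of order at most 5 are $O(\nu^7)$. Its kernel on $\mathbb R^4$ is therefore $O(\nu^{11}\langle y\rangle^{-5})$. The kernel of $\mathfrak b$ satisfies the same bound for every piece.

Let $\mathcal N_\sigma$ be the sum of the non-slow pieces, with $\mathfrak b$ replaced by $\mathfrak b/(i\Phi)$. Then (13) follows from $\sum\nu^{j+11}(\lambda_1\lambda_2)^{-j-12}<\infty$. If $\mathcal Q_\sigma$ is the sum of the slow pieces, then
$$(\partial_t+i\sigma\langle D\rangle)V_\sigma=-\mathcal Q_\sigma-\mathcal N_\sigma(F,U)-\mathcal N_\sigma(U,F)-\varepsilon P_\sigma\big((g\cdot u)e_0\big).$$

In a slow piece we may replace $U_{\lambda_i}$ by $P_0U_{\lambda_i}$. By (12), its $H^{18}$ norm is
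$$\lesssim\lambda_j^{29}\big(\varepsilon\|q\|_\infty\|U_{\lambda_j}\|_2+\|\omega\|_6^2\|U_{\lambda_j}\|_6\big),$$
and these bounds sum to the required one. For the $\mathcal N_\sigma$ terms use (13). Put $(u\cdot\nabla U,U)$ in $W^{30,3}\times W^{30,6}$, and $(\varepsilon g\cdot u,U)$ in $H^{30}\times W^{30,\infty}$. The last term is $O(\varepsilon K\|U\|_{H^{18}})$. $\square$

### 4.2 The energy

Fix a dyadic $\Lambda$ and define
$$m(\xi)=\langle\xi\rangle^{100}\langle\xi/\Lambda\rangle^{-2},\qquad m_\lambda=\lambda^{100}\langle\lambda/\Lambda\rangle^{-2},\qquad S_p(f)^2=\sum_\lambda m_\lambda^2\|f_\lambda\|_p^2.$$
Write $S_p=S_p(U)$. Uniformly in $\Lambda$,
$$|\partial^\alpha m|\lesssim_\alpha\langle\xi\rangle^{-|\alpha|}m,\qquad(\lambda/\mu)^{98}\le m_\lambda/m_\mu\le(\lambda/\mu)^{100}\quad\text{for }\mu\le\lambda.\tag{14}$$

**Lemma 8.** There is a functional $E_\Lambda(U)\simeq S_2^2$ such that, for every admissible $(p,r)$,
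$$\frac d{dt}E_\Lambda\lesssim\varepsilon\big(K+\|q\|_{W^{1,\infty}}\big)S_2^2+\|U\|_{W^{16,r}}^2S_p^2.\tag{15}$$
The constants are independent of $\Lambda$ and $r$.

*Proof.* **(a) The cubic terms.** We have
$$\tfrac d{dt}\|m(D)U\|_2^2=-2\langle m(D)^2U,u\cdot\nabla U\rangle-2\varepsilon\langle m(D)\phi,m(D)(g\cdot u)\rangle.$$
After symmetrization, the first term is a constant times
$$\int_{\xi_1+\xi_2+\xi_3=0}\big(\hat u(\xi_1)\cdot\Gamma\big)\big(\hat U(\xi_2)\cdot\hat U(\xi_3)\big),\qquad\Gamma=m^2(\xi_3)\xi_2+m^2(\xi_2)\xi_3.$$
Expand each factor in frequencies and modes. Order the three frequencies as $\mu\le\lambda\le\lambda'$, and call the corresponding modes $\sigma_1,\sigma_2,\sigma_3$. Necessarily $\lambda'\le8\lambda$. For each such triple we get a bounded number of pieces $\mathcal T_{\mathfrak t}(U_\mu,U_\lambda,U_{\lambda'})$, where
$$\begin{aligned}\mathcal T_{\mathfrak t}(f_1,f_2,f_3)&=\iint\mathfrak t(\eta,\xi)\big[\hat f_1(\eta),\hat f_2(\xi),\hat f_3(-\xi-\eta)\big]\,d\eta\,d\xi\\&=\iiint k_{\mathfrak t}(y,z)\big[f_1(x+y),f_2(x+z),f_3(x)\big]\,dx\,dy\,dz.\end{aligned}$$
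The symbol $\mathfrak t$ takes values in trilinear forms on $\mathbb C^3$ and includes the projections and fattened cutoffs. The kernel $k_{\mathfrak t}$ is a constant times its Fourier transform.

Call $(\mu\partial_\eta)^\alpha(\lambda\partial_\xi)^\beta$, with $|\alpha|+|\beta|\le6$, a *scaled derivative*. All scaled derivatives of $\mathfrak t$ are $O(m_\lambda^2\mu)$. It suffices to check this for $\Gamma$.

* If $\lambda\le2^{10}\mu$, it is immediate from (14).
* If $\eta$ is $\xi_2$ or $\xi_3$, the bound is $m_\lambda^2\mu+m_\mu^2\lambda\lesssim m_\lambda^2\mu$.
* Otherwise $\Gamma=(m^2(\xi+\eta)-m^2(\xi))\xi-m^2(\xi)\eta$. Write the difference as $\int_0^1\eta\cdot\nabla m^2(\xi+\tau\eta)\,d\tau$.

Six integrations by parts give $|k_{\mathfrak t}|\lesssim m_\lambda^2\mu\cdot\mu^2\lambda^2(1+\mu|y|+\lambda|z|)^{-6}$. In particular $\|k_{\mathfrak t}\|_1\lesssim m_\lambda^2\mu$.

**(b) Slow pieces.** Call a piece *slow* if $\sigma_1=0$, or if $\lambda\le2^{10}\mu$ and some $\sigma_j=0$. Such a piece has a factor $P_0U$ at frequency $\simeq\mu$, and two other factors at frequency $\simeq\lambda$. Use (12) together with
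$$\|(\mathcal Bq)_\mu\|_\infty\lesssim\mu^{-2}\|q\|_{W^{1,\infty}},\qquad\|(\mathcal Bh(\omega))_\mu\|_{r/2}\lesssim\mu^{-2}\|U\|_{W^{2,r}}^2.$$
Put the other two factors in $L^2$ in the first case and in $L^p$ in the second. Since $\sum\mu^{-1}<\infty$, the sum of the slow pieces is bounded by the right side of (15).

**(c) The correction.** For the remaining pieces let $\Phi=\sigma_1\langle\eta\rangle+\sigma_2\langle\xi\rangle+\sigma_3\langle\xi+\eta\rangle$. Here $\sigma_1\ne0$, and there are three cases.

* If $\lambda\le2^{10}\mu$, all modes are nonzero. Then $|\Phi|\gtrsim\mu^{-1}$ by (7), and the scaled derivatives of $\Phi$ are $O(\mu)$.
* If $\lambda>2^{10}\mu$ and $\sigma_2+\sigma_3=0$, then $|\Phi|\ge\langle\eta\rangle-|\eta|\gtrsim\mu^{-1}$. Writing $\langle\xi+\eta\rangle-\langle\xi\rangle$ as an integral shows that the scaled derivatives are $O(\mu)$.
* If $\lambda>2^{10}\mu$ and $\sigma_2+\sigma_3\ne0$, then $|\Phi|\gtrsim\lambda$, and the scaled derivatives are $O(\lambda)$.

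In every case $|\Phi|^{-1}\lesssim\mu$, and the scaled derivatives of $\Phi$ are $O(\mu^2|\Phi|)$. Hence those of $\mathfrak c=\mathfrak t/(i\Phi)$ are $O(m_\lambda^2\mu^{14})$, and
$$\iint(1+\lambda|z|)\,|k_{\mathfrak c}(y,z)|\,dy\,dz\lesssim m_\lambda^2\mu^{14}.\tag{16}$$

Let $\mathcal C(f_1,f_2,f_3)=\sum\mathcal T_{\mathfrak c}(\Delta_\mu f_1,\Delta_\lambda f_2,\Delta_{\lambda'}f_3)$, summed over the non-slow pieces. Then
$$|\mathcal C(f_1,f_2,f_3)|\lesssim\|f_1\|_{W^{16,\infty}}S_2(f_2)S_2(f_3).\tag{17}$$
Define
$$E_\Lambda=\|m(D)U\|_2^2+\operatorname{Re}\mathcal C(U,U,U).$$
For small $c_0$ we have $E_\Lambda\simeq S_2^2$. Since $m\le\Lambda^2\langle\xi\rangle^{98}$ and $U\in C^1H^{99}$, the functional is differentiable in time.

The linear part of the equation multiplies $\mathfrak c$ by $-i\Phi$, which cancels the non-slow cubic pieces. It remains to bound
$$\varepsilon\langle m(D)\phi,m(D)(g\cdot u)\rangle\qquad\text{and}\qquad\mathcal C(F,U,U)+\mathcal C(U,F,U)+\mathcal C(U,U,F).$$

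**(d) Terms containing $g$.** We have $\|\Delta_\lambda(gf_\nu)\|_2\lesssim K\min(1,(\nu/\lambda)^{101})\|f_\nu\|_2$. By (14) and Schur's test, $S_2(g\cdot u)\lesssim KS_2$. Together with (17), this bounds all terms containing $g$ by $O(\varepsilon KS_2^2)$.

**(e) Quartic terms.** In the first slot we have $\|\Delta_\mu(u\cdot\nabla U)\|_{r/2}\lesssim\mu^{-15}\|U\|_{W^{16,r}}^2$. By (16), the contribution is $O(\|U\|_{W^{16,r}}^2S_p^2)$.

In the other two slots write $\Delta_\lambda(u\cdot\nabla U)=u\cdot\nabla U_\lambda+R_\lambda$. We claim that
$$\|R_\lambda\|_2\lesssim\|\nabla U\|_r\sum_{\nu\ge\lambda/8}\|U_\nu\|_p.$$
To see this, split $u=u^{\rm lo}+u^{\rm hi}$ with $u^{\rm lo}=\sum_{\nu\le\lambda/16}u_\nu$. The two terms containing $u^{\rm hi}$ are $O(\|u^{\rm hi}\|_p\|\nabla U\|_r)$. The rest equals $[\Delta_\lambda,u^{\rm lo}]\cdot\nabla\sum_{\lambda/4\le\nu\le4\lambda}U_\nu$. By the kernel formula for $\Delta_\lambda$, this commutator maps $L^p$ to $L^2$ with norm $O(\lambda^{-1}\|\nabla u\|_r)$. The claim follows.

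By (14) we deduce $\sum m_\lambda^2\|R_\lambda\|_2^2\lesssim\|\nabla U\|_r^2S_p^2$. Using (16) with the exponents $(r,2,p)$ and $(r,p,2)$, the terms containing $R_\lambda$ or $R_{\lambda'}$ sum to $O(\|U\|_{W^{16,r}}^2S_p^2)$.

The two transport terms must be kept together. Integrating by parts in $x$ gives
$$\begin{aligned}&\mathcal T_{\mathfrak c}(U_\mu,u\cdot\nabla U_\lambda,U_{\lambda'})+\mathcal T_{\mathfrak c}(U_\mu,U_\lambda,u\cdot\nabla U_{\lambda'})\\&\quad=\iiint k_{\mathfrak c}\big[U_\mu(x+y),\ (u(x+z)-u(x))\cdot\nabla U_\lambda(x+z),\ U_{\lambda'}(x)\big]\\&\qquad-\iiint k_{\mathfrak c}\big[\partial_{x_j}\big(u_j(x)U_\mu(x+y)\big),\ U_\lambda(x+z),\ U_{\lambda'}(x)\big].\end{aligned}$$
Since $\|u(\cdot+z)-u\|_r\le|z|\,\|\nabla u\|_r$, estimate (16) bounds this by a constant times
$$m_\lambda^2\mu^{15}\|u\|_{W^{1,r}}\|U_\mu\|_r\|U_\lambda\|_p\|U_{\lambda'}\|_p.$$
The sum is again $O(\|U\|_{W^{16,r}}^2S_p^2)$, which proves (15). $\square$

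## 5. Proof of Theorem 2

Define $b>0$ by $b^2=a^2+\sqrt{\varepsilon a}$. Since $\varepsilon\le a\le1$, we have
$$a\le b,\qquad\varepsilon\le b^2\le2a.$$
Assume that on $I=[0,t_*]\subset[0,T/\varepsilon]$,
$$\|q\|_{L^\infty W^{1,\infty}}\le A_1,\qquad\|U\|_{L^\infty H^{99}}\le A_2a,\qquad\|U\|_{L^{12/5}W^{16,12}}\le A_3b.\tag{18}$$
Below, $C_0$ and $\lesssim$ denote absolute constants. The constants $C$ and $O(\cdot)$ may depend on $K,M,T,A_1,A_2$, but not on $A_3$. The number $\delta$ is chosen last, small in terms of all of these.

### Step 1. Dispersive bounds

From $\|U_\lambda\|_6\le\|U_\lambda\|_{12}^{4/5}\|U_\lambda\|_2^{1/5}$ and $31<\frac45\cdot16+\frac15\cdot99$ we get
$$\int_I\|U\|_{W^{31,6}}^3\,dt\le C_0(A_3b)^{12/5}(A_2a)^{3/5}\le a.\tag{19}$$
The last inequality holds for small $\delta$, because $b^{12/5}a^{3/5}\lesssim a^{9/5}$. Lemma 7 now gives
$$\|V_\sigma(0)\|_{H^{18}}+\|(\partial_t+i\sigma\langle D\rangle)V_\sigma\|_{L^1H^{18}}\le Ca.$$

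The remainder is
$$U^\flat=U-V_1-V_{-1}=\varepsilon\mathcal Bq-\mathcal Bh(\omega)-\sum_{\sigma=\pm1}\mathcal N_\sigma(U,U).$$
It satisfies $\|U^\flat\|_{H^{16}}\le Ca$. By (13) and Sobolev embedding,
$$\|U^\flat\|_{W^{16,\infty}}\lesssim\|\varepsilon q\|_{W^{16,\infty}}+\|U\|_{W^{31,6}}^2.$$
Since $\varepsilon q=\phi-\log(1+\omega)$, interpolation gives
$$\|\varepsilon q\|_{W^{16,\infty}}\lesssim\|\varepsilon q\|_\infty^{3/4}\|\varepsilon q\|_{W^{64,\infty}}^{1/4}\le C\varepsilon^{3/4}a^{1/4}.$$
Using $|I|\le T/\varepsilon$, (19) and $\|U\|_{W^{31,6}}\le Ca$, we obtain
$$\|U^\flat\|_{L^2W^{16,\infty}}^2\le C(\sqrt{\varepsilon a}+a^2)=Cb^2.$$

Apply Lemma 5 to $V_{\pm1}$, and interpolate between the two bounds for $U^\flat$. For every admissible pair, with $C$ independent of $r$,
$$\|U\|_{L^p(I;W^{16,r})}\le C\sqrt r\,b,\qquad\sup_x\sum_{|\beta|\le16}\int_I|\partial^\beta U(t,x)|^2dt\le Cb^2.\tag{20}$$
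The case $r=12$ improves the third bound in (18) if $A_3$ is large.

### Step 2. Particle paths and potential vorticity

Define
$$\kappa(t,x)=\varepsilon^2+\sum_{|\beta|\le5}\int e^{-|x-y|/2}|\partial^\beta U(t,y)|^2dy.$$
Then (20) and the triangle inequality give
$$\sup_x\int_I\kappa(t,x)\,dt\le Cb^2,\qquad\kappa(t,x)\le e^{|x-x'|/2}\kappa(t,x').\tag{21}$$
Local Sobolev embedding gives $|\partial^\beta U|\lesssim\sqrt\kappa$ for $|\beta|\le3$. The kernel of $J$ is positive and integrable against $e^{|x|/2}$, so $J\kappa\lesssim\kappa$ and $J\sqrt\kappa\lesssim\sqrt\kappa$. Therefore (6), in the fast time, and (12) give
$$U=\varepsilon\mathcal Bq+\partial_tJLU+\mathcal R,\qquad\mathcal R=JLF-\mathcal Bh(\omega),\qquad|\mathcal R|+|\nabla\mathcal R|\le C\kappa.\tag{22}$$
Also $|\partial^\beta\zeta|\lesssim\sqrt\kappa\le Ca$ for $|\beta|\le2$.

Along a path $X=X(t,x_0)$, the velocity part of (22) gives
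$$\frac d{dt}\big(X-\zeta(t,X)\big)=\varepsilon v[q](t,X)+O(\kappa(t,X)).\tag{23}$$
Let $C_0$ satisfy $\|v[f]\|_\infty\le C_0\|f\|_\infty$, and put $\rho=2+C_0A_1T$. As long as $|X-x_0|\le\rho$, (21) yields
$$\int_0^t\kappa(t',X(t',x_0))\,dt'\le Cb^2.\tag{24}$$
For small $\delta$, (23) then implies
$$|X-x_0|\le1+C_0\varepsilon\int_0^t\|q\|_\infty\,dt'\le\rho-1.$$
By continuity, this bound and (24) hold on all of $I$.

The function $\Pi=q+G$ is constant along paths. Hence
$$\|q(t)\|_\infty\le M+K+C_0K\varepsilon\int_0^t\|q\|_\infty\,dt',$$
and so $\|q\|_\infty\le(M+K)e^{C_0KT}$.

For the gradient, set $Y_i=\partial_i\Pi+\partial_i\zeta_j\,\partial_j\Pi$. For small $\delta$ we have $|Y|\simeq|\nabla\Pi|$. Moreover
$$D_t\partial_i\Pi=-\partial_iu_j\,\partial_j\Pi,\qquad D_t\partial_i\zeta_j=\partial_iu_j-\varepsilon\,\partial_iv[q]_j+O(\kappa),$$
where the second identity comes from (22). The terms linear in $\nabla u$ cancel in $D_tY$, leaving
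$$|D_tY|\le\big(C_0\varepsilon\|\nabla v[q]\|_\infty+C\kappa\big)|Y|.$$
By (24), for small $\delta$,
$$\|\nabla q(t)\|_\infty\le K+C_0(M+K)\exp\Big(C_0\varepsilon\int_0^t\|\nabla v[q]\|_\infty\,dt'\Big).$$
Take logarithms, then use (8) with $\gamma=1$ and Gronwall's lemma. This bounds $\|q\|_{W^{1,\infty}}$ on $I$ by a constant depending **only on $K,M,T$**.

### Step 3. Energy

For each dyadic $\Lambda$ choose
$$r=800(1+\log\Lambda),\qquad\frac1p=\frac12-\frac1r,\qquad\theta=\frac4r.$$
Then $\|f\|_p\le\|f\|_2^{1-\theta}\|f\|_4^\theta$, $\theta\le\frac1{200}$, and $\Lambda^{800\theta}\le e^4$. Put $\mathcal E=E_\Lambda+a^2$.

For the frequencies $\lambda\le\Lambda^4$, Hölder's inequality for sums gives
$$\sum_{\lambda\le\Lambda^4}m_\lambda^2\|U_\lambda\|_p^2\lesssim S_2^{2-2\theta}\big(\Lambda^{800}\|U\|_4^2\big)^\theta\lesssim\mathcal E^{1-\theta}\|U\|_4^{2\theta}.$$
For the others use $m_\lambda^2\le\Lambda^4\lambda^{196}$ and (18):
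$$\sum_{\lambda>\Lambda^4}m_\lambda^2\|U_\lambda\|_p^2\le Ca^{2-2\theta}\|U\|_4^{2\theta}\,\Lambda^4\sum_{\lambda>\Lambda^4}\lambda^{-2+198\theta}\le C\mathcal E^{1-\theta}\|U\|_4^{2\theta}.$$
Since $\mathcal E^{-\theta}\le a^{-2\theta}\le a^{-1/2}$, Lemma 8 yields
$$\mathcal E'\le\Big(C_0\varepsilon(K+A_1)+Ca^{-1/2}\|U\|_{W^{16,r}}^2\|U\|_4^{2\theta}\Big)\mathcal E.$$

Apply Hölder's inequality in time with exponents $p/2$ and $r/2$. By (20),
$$\int_I\|U\|_{W^{16,r}}^2\|U\|_4^{2\theta}\,dt\le\|U\|_{L^pW^{16,r}}^2\|U\|_{L^4L^4}^{2\theta}\le Crb^2\le Ca(1+\log\Lambda).$$
As $\mathcal E(0)\lesssim a^2$, Gronwall's lemma gives
$$\Lambda^{200}\|U_\Lambda(t)\|_2^2\lesssim\mathcal E(t)\lesssim a^2e^{C_0(K+A_1)T}(e\Lambda)^{C\sqrt a}.$$
Here $C$ does not depend on $\Lambda$, so we may take $\delta$ with $C\sqrt\delta\le1$. Multiplying by $\Lambda^{-2}$ and summing over $\Lambda$, we get
$$\|U(t)\|_{H^{99}}^2\le C_0e^{C_0(K+A_1)T}a^2.$$

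### Step 4. Closing the bootstrap

Choose $A_1>M$ to be at least twice the bound from Step 2. Next choose $A_2>1$ using Step 3, then $A_3$ using Step 1, and finally $\delta$. The bounds (18) hold for a short time, and each of them improves by a factor of two.

By (9), the $H^{100}$ solution continues as long as (18) holds. It therefore exists on $[0,T/\varepsilon]$, and all the estimates above hold there.

### Step 5. Comparison with the Hasegawa–Mima flow

Since $q_0\in H^{99}$, Lemma 6 provides a global solution $\bar q$. Write $\bar q$ and $\bar X$ in the fast time, so that $\partial_t\bar X=\varepsilon v[\bar q](t,\bar X)$. By (23) and (24),
$$X-\bar X=\zeta(t,X)-\zeta(0,x_0)+\varepsilon\int_0^t\big(v[q](t',X)-v[\bar q](t',\bar X)\big)dt'+O(b^2).$$

Let $d(t)=\|X(t)-\bar X(t)\|_\infty$. The functions $q+G$ and $\bar q+G$ are transported from the same datum. Hence $(q-\bar q)(t,\bar X)=\Pi(t,\bar X)-\Pi(t,X)$, and so $\|q-\bar q\|_\infty\le Cd$.

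The integrand above is thus at most $\|\nabla v[q]\|_\infty d+C_0\|q-\bar q\|_\infty\le Cd$. Gronwall's lemma gives $d\le Ca$, and hence $\|q-\bar q\|_\infty\le Ca$. Substituting back,
$$X-\bar X=\zeta(t,X)-\zeta(0,x_0)+O(\varepsilon t\,a+b^2).\tag{25}$$

Finally, (22) and (21) give, uniformly in $x$,
$$\int_0^t(U-\varepsilon\mathcal B\bar q)\,dt'=\varepsilon\int_0^t\mathcal B(q-\bar q)\,dt'+\big[JLU\big]_0^t+\int_0^t\mathcal R\,dt'=O(a).$$
In the original variables these three estimates are (5). $\square$

**Proof of Corollary 4.** Apply Theorem 2 with $M=1$ to $\varepsilon^{-1}U(t/\varepsilon)$. If $\varepsilon_*>0$, take $\varepsilon=\varepsilon_*$. Then $a=\varepsilon_*+\|U_0\|_{H^{100}}\lesssim\|U_0\|_{H^{100}}$, and the claim follows. If $\varepsilon_*=0$, every small $\varepsilon$ is allowed, and we let $\varepsilon\to0$. $\square$

## 6. Proof of Theorem 3

For $N\ge1$ we have $a\simeq\varepsilon N$, so Theorem 2 applies with $T=1$ if $\delta_0$ is small. Constants now depend only on $q_0$ and $\chi$. We keep the fast variables and write $\tau=\varepsilon t$ for the original time. We have
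$$b^2\le C\varepsilon N(\varepsilon N+N^{-1/2}),\qquad\zeta(0)=\varepsilon\nabla Jq_0-\varepsilon N\nabla^\perp\chi.$$
On $\{|x|\le3\}$ this gives $\zeta_1(0)=-\varepsilon N+O(\varepsilon)$. On the same ball $\nabla\bar q=(1,0)+O(\tau)$, because $\bar q$ is a fixed smooth function of $(\tau,x)$.

Let $|x|\le1$ and $\tau\le\tau_0$, and write $x=X(t,x_0)$. If $\tau_0$ and $\delta_0$ are small, both $x_0$ and $\bar X(t,x_0)$ lie in $\{|x|\le3\}$. Since $g=0$, we have $q(t,x)=q_0(x_0)=\bar q(t,\bar X)$. Using (25) and $\varepsilon\le b^2$,
$$(q-\bar q)(t,x)=(\bar X-X)_1+O(\tau a)=-\varepsilon N-\zeta_1(t,x)+O(\tau a+b^2).$$

Fix $\tau_0$ so small that the $O(\tau a)$ term is at most $\varepsilon N/4$. Then fix $0\le w\in C_c^\infty(0,\tau_0)$ with $\int w=1$. By $|\zeta|^2\lesssim\kappa$ and (21),
$$\int w(\tau)\,|\zeta(\tau/\varepsilon,x)|\,d\tau\le C\|w\|_2\sqrt\varepsilon\,b\le C\|w\|_2\,b^2.$$
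So the $w$-average of $q-\bar q$ at $x$ is at most
$$-\tfrac34\varepsilon N+C(1+\|w\|_2)\,\varepsilon N\,(\delta_0+N_0^{-1/2}).$$
This is at most $-\varepsilon N/2$ for small $\delta_0$ and large $N_0$.

Finally, in the original variables $\ell(U)=q-\varepsilon^{-1}h(\varepsilon\omega)\le q$, because $h\ge0$. This gives the other inequality. $\square$
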